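\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fra}{\mathfrak{a}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RRe}{Re}
\newcommand{\step}[1]{\medskip\par\noindent{\bf Step #1}\hspace{6pt}}

\title[Partial spectral multipliers at the critical index]{Partial spectral multipliers for degenerate operators at the critical index}
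\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A=-\sum\partial_k(a_{kj}\partial_j)$ be a degenerate elliptic operator on $\RR^d$ with real symmetric bounded measurable coefficients which are elliptic on the support of $\chi\in C_b^\infty(\RR^d)$. We prove that $F(I+A)M_\chi$ is bounded on $L^p$, $1<p<2$, under a H\"ormander condition in $B^{d(1/p-1/2)}_{\infty,p}$, and of weak type $(1,1)$ if $F\circ\exp\in B^{d/2}_{\infty,q}$ with $q<2$. This takes a theorem of ter Elst and Ouhabaz to the critical smoothness and removes one of its two cut-offs. The index $p$ and the threshold $2$ are optimal. When $\chi$ is replaced by the indicator function of a Lipschitz domain, we show that the range of exponents is exactly $|1/p-1/2|\le 1/d$ if $d\ge3$, and that the weak type $(1,1)$ estimate previously stated in this case fails for every $d\ge2$.
\end{abstract}

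\maketitle

\section{Introduction}

Consider an operator $A=-\sum_{k,j=1}^d\partial_k(a_{kj}\partial_j)$ on $L^2(\RR^d)$ whose coefficients are real, symmetric, bounded and measurable. If $(a_{kj})$ is uniformly elliptic, then the heat kernel has Gaussian bounds. Duong, Ouhabaz and Sikora \cite{DOS} deduced from these bounds that $F(A)$ is of weak type $(1,1)$ provided
\begin{equation}\label{hor}
\sup_{t>0}\|\varphi\,F(t\,\cdot)\|_{C^s}<\infty
\end{equation}
for some $s>d/2$ and some non-zero $\varphi\in C_c^\infty(0,\infty)$. For boundedness on a given $L^p$ it suffices that $s$ exceeds the critical index
\[
s_p=d\,\Big|\frac1p-\frac12\Big| .
\]
The general multiplier theorems for rough operators that we know of require this strict inequality; see also \cite{COSY}, \cite{KU}. The critical index has been reached for particular multipliers, namely imaginary powers \cite{SW}, Bochner--Riesz means \cite{COSY} and Schr\"odinger groups \cite{CDLY}.

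More is known for Fourier multipliers. Seeger \cite{See} proved boundedness on $L^p$ with the Besov space $B^{s_p}_{\infty,1}$ in place of $C^s$; see \cite{BRS} for refinements. For $1<p<2(d+1)/(d+3)$ the optimal space $B^{s_p}_{2,p}$ was obtained by Lee, Rogers and Seeger \cite{LRS} for radial multipliers, and by Kim \cite{Kim} on compact manifolds. The last two results rest on restriction estimates and kernel asymptotics, which are not available for measurable coefficients.

In this paper the matrix $(a_{kj})$ is only positive semidefinite. Then $A$ is the operator associated with the closure $\fra$ of the regular part of the form $\sum\int a_{kj}\,\partial_ju\,\overline{\partial_kv}$ on $C_c^\infty(\RR^d)$, see \cite{Sim}, \cite{AE}. Set $H=I+A$. Let $M_\chi$ and $P_\Om$ denote multiplication by $\chi$ and by $\one_\Om$. If $\chi\in C_b^\infty(\RR^d)$ and the coefficients are elliptic on $\supp\chi$, then ter Elst and Ouhabaz \cite[Theorem 1.1]{EO} proved that $M_\chi F(H)M_\chi$ is of weak type $(1,1)$, and bounded on $L^p$ for $1<p<\infty$, under \eqref{hor} with $s>d/2$. They stated the same for $P_\Om F(H)P_\Om$ when the coefficients are elliptic on a bounded Lipschitz domain $\Om$. They also treated Riesz transforms. For these there are now results without any kernel bounds \cite{CJLL}, \cite{Ouh}, and we do not consider them here.

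Fix $\varphi\in C_c^\infty(0,\infty)$ with $\varphi=1$ on $[1/4,4]$. For $F\colon(0,\infty)\to\CC$, $s>0$ and $q\in[1,\infty]$ put
\[
[F]_{s,q}=\sup_{t>0}\|\varphi\,F(t\,\cdot)\|_{B^s_{\infty,q}(\RR)},\qquad
\|F\|_{s,q}=\|F\circ\exp\|_{B^s_{\infty,q}(\RR)} .
\]
Both norms are dilation invariant, and the second dominates the first. Both are finite for every $q$ if \eqref{hor} holds with an exponent larger than $s$. Our main result is the following.

\begin{theorem}\label{tA}
Let $\chi\in C_b^\infty(\RR^d)$ and $\mu>0$, and suppose that $(a_{kj})\ge\mu I$ a.e.\ on $\supp\chi$.
\begin{itemize}
\item[(a)] If $1<p<2$ and $[F]_{s_p,p}<\infty$, then $F(H)M_\chi$ is bounded on $L^p$ and $M_\chi F(H)$ is bounded on $L^{p'}$. In particular, $M_\chi F(H)M_\chi$ is bounded on both spaces.
\item[(b)] If $\|F\|_{d/2,q}<\infty$ for some $q\in[1,2)$, then $F(H)M_\chi$ is of weak type $(1,1)$.
\end{itemize}
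\end{theorem}

As far as we know this is new even for uniformly elliptic operators and $\chi=1$. The hypotheses are sharp in the following sense.

\begin{theorem}\label{tB}
Let $A=-\Delta$ and $\chi=1$.
\begin{itemize}
\item[(a)] Theorem~\ref{tA}(a) fails if $[F]_{s_p,p}$ is replaced by $[F]_{s_p,q}$ with $q>p$.
\item[(b)] Theorem~\ref{tA}(b) fails for $q>2$. It also fails if $\|F\|_{d/2,q}$ is replaced by $[F]_{d/2,1}$.
\item[(c)] If $d=1$, then Theorem~\ref{tA}(b) fails for $q=2$.
\end{itemize}
\end{theorem}

In particular the smoothness cannot be lowered. We have not decided whether $q=2$ is allowed in Theorem~\ref{tA}(b) when $d\ge2$.

A sharp cut-off behaves differently. Put $p_*=\max(1,\frac{2d}{d+2})$.

\begin{theorem}\label{tC}
Let $\Om$ be a bounded Lipschitz domain and $\mu>0$, and suppose that $(a_{kj})\ge\mu I$ a.e.\ on $\Om$.
\begin{itemize}
\item[(a)] If $p_*<p<2$ and $[F]_{s_p,p}<\infty$, then $F(H)P_\Om$ is bounded on $L^p$.
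\item[(b)] If $d=1$ and $\|F\|_{1/2,q}<\infty$ for some $q<2$, then $F(H)P_\Om$ is of weak type $(1,1)$.
\item[(c)] Let $d\ge3$. Then $F(H)P_\Om$ is of weak type $(p_*,p_*)$ if $\|F\|_{1,q}<\infty$ for some $q<\frac d{d-1}$. It is bounded on $L^{p_*}$ if $\|F\|_{\frac32+\frac1d,1}<\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{tD}
Let $d\ge2$, and let $p=1$ or $1<p<p_*$. There exist a bounded Lipschitz domain $\Om$, coefficients with $(a_{kj})\ge\frac13I$ on $\Om$, and $z\in\CC\setminus\RR$ such that $P_\Om(A-z)^{-1}P_\Om$ is not of weak type $(p,p)$.
\end{theorem}

The function $F(\la)=(\la-1-z)^{-1}$ satisfies \eqref{hor} for every $s$. So the assertion about $P_\Om$ in \cite[Theorems 1.1 and 3.1]{EO} does not hold for $d\ge2$. The difficulty lies in a kernel bound quoted there from \cite{EO1}, see Remark~\ref{rgauss}. For $d\ge3$ and smooth multipliers, the correct range for $P_\Om F(H)P_\Om$ is exactly $|1/p-1/2|\le1/d$. We do not claim that the conditions on $F$ in Theorem~\ref{tC}(c) are optimal.

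The positive results follow from one abstract statement, Theorem~\ref{tabs}, which uses only finite propagation speed and an $L^{p_0}$-$L^2$ bound. Its weak type part combines the Calder\'on--Zygmund decomposition adapted to an operator (\cite{DM}, \cite{Aus}, \cite{EO}) with Fefferman's idea of estimating the bad part in $L^2$ \cite{Fef}. For the strong type part we reduce to a single frequency by an atomic decomposition, as in \cite{See}, \cite{HNS}, \cite{LRS}. In the last two papers the pieces of different propagation lengths are then summed by almost orthogonality of spherical waves. We use instead Lemma~\ref{lkey}, a real-variable inequality which needs no orthogonality at all.

\smallskip
\noindent{\bf Notation.}
Operator bounds on $L^p$ are understood as estimates on $L^p\cap L^2$. Fix an even $\beta\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Let $\Pi_0$ and $\Pi_\ell$, $\ell\ge1$, be the Fourier multipliers on $\RR$ with symbols $\beta(\xi)$ and $\beta(2^{-\ell}\xi)-\beta(2^{1-\ell}\xi)$. Then $\|g\|_{B^s_{\infty,q}}$ is the $\ell^q$-norm of $(2^{\ell s}\|\Pi_\ell g\|_\infty)_{\ell\ge0}$. Let $N>s$ be an integer and $\gamma=\min(s,N-s)$. Since $\|\Pi_\ell g\|_\infty\le C\min(\|g\|_\infty,2^{-\ell N}\|g^{(N)}\|_\infty)$ for $\ell\ge1$, the bounds $\|g_n\|_\infty+2^{-nN}\|g_n^{(N)}\|_\infty\le2^{-ns}c_n$, $n\ge0$, imply
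\begin{equation}\label{bes}
2^{\ell s}\Big\|\Pi_\ell\sum_ng_n\Big\|_\infty\le C\sum_n2^{-\gamma|\ell-n|}c_n,
\qquad
\Big\|\sum_ng_n\Big\|_{B^s_{\infty,q}}\le C\|c\|_q .
\end{equation}

We write $\cD_k$ for the dyadic cubes of side $2^k$, and $\rho W$ for the concentric dilate of a cube $W$. We put $\cM_2h=(\cM|h|^2)^{1/2}$, where $\cM$ is the Hardy--Littlewood maximal operator over cubes. The function $\cA_ku$ equals $|W|^{-1/2}\|u\|_{L^2(W)}$ on each $W\in\cD_k$. An operator $T$ has \emph{reach} $r$ if $Tu$ is always supported within distance $r$ of $\supp u$. Inessential positive constants are denoted by $C$ and $c$.

\section{Operators with finite propagation speed}

\begin{theorem}\label{tabs}
Let $H$ be a non-negative self-adjoint operator on $L^2(\RR^d)$, and $M$ the multiplication by a bounded measurable function. Let $p_0\in[1,2)$ and $s_0=s_{p_0}$. Suppose there are $v,C_0>0$ such that for all $t>0$
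\begin{gather}
\cos(t\sqrt H)\ \text{has reach } vt,\label{FS}\\
\|e^{-t^2H}M\|_{p_0\to2}\le C_0\,t^{-s_0}.\label{UC}
\end{gather}
\begin{itemize}
\item[(a)] If $p_0<p<2$, then $\|F(H)M\|_{p\to p}\le C\,[F]_{s_p,p}$.
\item[(b)] If $q\ge1$ and $d(1-1/q)<s_0$, then $\|F(H)M\|_{L^{p_0}\to L^{p_0,\infty}}\le C\|F\|_{s_0,q}$.
\end{itemize}
\end{theorem}

By \eqref{UC} the range of $M$ is orthogonal to $\ker H$, so the value $F(0)$ plays no role. We begin with the key lemma. For a single operator it is just H\"older's inequality. The point is that the sum over $m$ costs only an $\ell^p$-norm.

\begin{lemma}\label{lkey}
Let $1<p<2$ and $k\in\ZZ$. For $m\ge0$ let $T_m$ be an operator on $L^2(\RR^d)$ with reach $2^{k+m}$ and $\|T_m\|_{2\to2}\le c_m2^{-ms_p}$. Then for all $u,h\in L^2$
\[
\sum_{m\ge0}|(T_mu,h)|\le C\,\|c\|_p\,\|\cA_ku\|_p\,\|\cA_kh\|_{p'},
\]
where $C$ depends only on $d$ and $p$.
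\end{lemma}

\begin{proof}
By scaling we may assume that $k=0$, and that $\|\cA_0u\|_p=\|\cA_0h\|_{p'}=1$. All cubes below are dyadic with side at least $1$, and $\hat R$ is the parent of $R$. Set
\[
X_R=\|u\|_{L^2(R)},\qquad
Y_R=\sup_{R'\supseteq R}\Big(\frac1{|3R'|}\int_{3R'}|h|^2\Big)^{1/2},\qquad
\delta_R=Y_R-Y_{\hat R}\ge0 .
\]
If $R\in\cD_m$, then $T_m(\one_Ru)$ is supported in $3R$ and $2^{-ms_p}|R|^{1/2}=2^{md/p'}$. Hence
\[
|(T_mu,h)|\le Cc_m2^{md/p'}Z_m,\qquad\text{where } Z_m=\sum_{R\in\cD_m}X_RY_R .
\]

Among the children of each cube select one for which $X_R$ is largest, and call the others \emph{light}. We claim that for every $m$
\begin{gather}
\sum_{R\in\cD_m}X_R^p\le1,\qquad \sum_{R\text{ light}}X_R^p\le C,\label{X}\\
\sum_{R\in\cD_m}|R|\,Y_R^{p'}\le C,\qquad \sum_R|R|\,\delta_R^{p'}\le C,\label{Y}
\end{gather}
where the sums on the right run over all generations. Indeed, let $x_1\ge x_2\ge\dots$ be the values of $X$ on the children of a cube $P$. By concavity,
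\[
X_P^p=\Big(\sum_ix_i^2\Big)^{p/2}\le x_1^p+\frac p2\,x_1^{p-2}\sum_{i\ge2}x_i^2\le x_1^p+\frac p2\sum_{i\ge2}x_i^p .
\]
Thus $(1-\frac p2)\sum_{i\ge2}x_i^p\le\sum_ix_i^p-X_P^p$. Summing over $P$, the right hand side telescopes, and \eqref{X} follows. Next, both $Y_R$ for $R\ni x$ and $\sum_{R\ni x}\delta_R$ are at most $\cM_2(\cA_0h)(x)$. Since $\cM_2$ is bounded on $L^{p'}$, this gives \eqref{Y}.

For every cube $P$, the number $X_P$ is at least the value of $X$ on the selected child. Therefore
\begin{align*}
Z_m-Z_{m+1}&=\sum_{R\in\cD_m}X_R\delta_R+\sum_{P\in\cD_{m+1}}\Big(\sum_{\hat R=P}X_R-X_P\Big)Y_P\\
&\le\sum_{R\in\cD_m}X_R\delta_R+\sum_{R\in\cD_m\text{ light}}X_RY_R .
\end{align*}
Put $\tilde c_m=\sum_{n\le m}2^{-(m-n)d/p'}c_n$. Then $\|\tilde c\|_{p'}\le\|\tilde c\|_p\le C\|c\|_p$. Summation by parts gives
\[
\sum_{m=0}^Nc_m2^{md/p'}Z_m=\tilde c_N2^{Nd/p'}Z_N+\sum_{m<N}\tilde c_m2^{md/p'}(Z_m-Z_{m+1}).
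\]
The first term is at most $C\tilde c_N$ by \eqref{X} and \eqref{Y}. By H\"older's inequality the sum is at most
\begin{multline*}
\Big(\sum_m\tilde c_m^{\,p}\sum_{R\in\cD_m}X_R^p\Big)^{1/p}\Big(\sum_R|R|\delta_R^{p'}\Big)^{1/p'}\\
+\Big(\sum_{R\text{ light}}X_R^p\Big)^{1/p}\Big(\sum_m\tilde c_m^{\,p'}\sum_{R\in\cD_m}|R|Y_R^{p'}\Big)^{1/p'}\le C\|c\|_p .
\end{multline*}
Now let $N\to\infty$.
\end{proof}

The next lemma is the familiar duality argument from \cite{Aus}.

\begin{lemma}\label{lkol}
Let $E$ be a finite union of disjoint cubes $W$, and let $\rho\ge1$. If $u_W$ is supported in $\rho W$ and $\|u_W\|_2\le|W|^{1/2}$, then $\|\sum_Wu_W\|_2\le C\rho^{d/2}|E|^{1/2}$.
\end{lemma}

\begin{proof}
If $\|h\|_2=1$, then $|(u_W,h)|\le\rho^{d/2}\int_W\cM_2h$. Since $\cM_2$ maps $L^2$ to $L^{2,\infty}$, we have $\int_E\cM_2h\le C|E|^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tabs}]
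Replacing $H$ by $v^{-2}H$ we may assume that $v=1$. Put $L=\sqrt H$. Let $s=s_p$ in case (a) and $s=s_0$ in case (b), and normalise the relevant norm of $F$ to be $1$.

\step{1} We decompose $F(H)$. If $G$ is even and $\hat G$ is integrable and supported in $[-r,r]$, then $G(L)=\frac1{2\pi}\int\hat G(t)\cos(tL)\,dt$ has reach $r$. Writing $(I+t^2H)^{-d}$ as a Laplace transform of the semigroup, we obtain from \eqref{UC} that
\begin{equation}\label{UC2}
\|G(tL)M\|_{p_0\to2}\le Ct^{-s_0}\sup_\la\,(1+\la^2)^d|G(\la)|
\end{equation}
for every Borel function $G$.

Choose an even $\Phi$ with $\Phi(0)=1$ and $0\le\hat\Phi\in C_c^\infty(-\frac12,\frac12)$. Then $\Phi>0$ on $[-2,2]$. Put
\[
\psi(\la)=\la^2\Phi(\la),\qquad\Theta(\la)=1-(1-\Phi(\la/d))^d .
\]
These are Schwartz functions, and $|1-\Theta(\la)|\le C|\la|^d$. The operators $\psi_j=\psi(2^{-j}L)$ and $\Theta_k=\Theta(2^kL)$ have reach $2^{-j}$ and $2^k$. By the spectral theorem and duality,
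\begin{equation}\label{orth}
\sum_j\|\psi_ju\|_2^2\le C\|u\|_2^2,\qquad\Big\|\sum_j\psi_ju_j\Big\|_2^2\le C\sum_j\|u_j\|_2^2 .
\end{equation}

Let $\zeta\in C_c^\infty(\frac12,2)$ satisfy $\sum_j\zeta(2^{-j}\la)=1$ for $\la>0$. For $j\in\ZZ$ and $\ell\ge0$ define
\[
G_j(\la)=\zeta(|\la|)\psi(\la)^{-2}F(4^j\la^2),\qquad T_{j,\ell}=(\Pi_\ell G_j)(2^{-j}L).
\]
Then $T_{j,\ell}$ has reach $2^{\ell-j}$ and norm at most $2^{-\ell s}c_{j,\ell}$, where $c_{j,\ell}=2^{\ell s}\|\Pi_\ell G_j\|_\infty$. In the formula for $G_j$ insert the Littlewood--Paley decomposition of $\varphi F(4^j\cdot)$ in case (a), and that of $F\circ\exp$ in case (b). Bernstein's inequality and \eqref{bes} then give
\begin{align*}
&\sup_j\sum_\ell c_{j,\ell}^{\,p}\le C&&\text{in case (a)},\\
&c_{j,\ell}\le Cc_\ell\ \text{ for a sequence with } \|c\|_q\le1&&\text{in case (b)}.
\end{align*}
In both cases $\sum_\ell\|T_{j,\ell}\|_{2\to2}\le C$. The series $\sum_{j,\ell}\psi_jT_{j,\ell}\psi_jM$ converges strongly to $F(H)M$. It therefore suffices to prove uniform estimates for $TM$, where
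\[
T=\sum_{j,\ell}\psi_jT_{j,\ell}\psi_j
\]
and all but finitely many $T_{j,\ell}$ have been replaced by $0$. Note that $\|T\|_{2\to2}\le C$. For $\ell<0$ we put $T_{j,\ell}=0$ and $c_\ell=0$.

\step{2} We make a Calder\'on--Zygmund decomposition. Let $\alpha>0$ and let $f$ be a finite linear combination of indicator functions of dyadic cubes. Let $\cW$ be the finite family of maximal dyadic cubes on which the mean of $|f|^{p_0}$ exceeds $\alpha^{p_0}$. Let $E$ be their union, and $E_k$ the union of those in $\cD_k$. Then $|f|\le\alpha$ off $E$, and
\[
\|\one_Wf\|_{p_0}\le C\alpha|W|^{1/p_0},\qquad|E|\le\alpha^{-p_0}\|f\|_{p_0}^{p_0}.
\]
For $W\in\cW\cap\cD_k$ put $b_W=(I-\Theta_k)M(\one_Wf)$. Define $g$ by $Mf=g+\sum_Wb_W$. By \eqref{UC2} the function $\Theta_kM(\one_Wf)$ has $L^2$-norm at most $C\alpha|W|^{1/2}$, and it is supported in $3W$. So Lemma~\ref{lkol} gives
\begin{equation}\label{good}
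\|g\|_2^2\le C\alpha^{2-p_0}\|f\|_{p_0}^{p_0}.
\end{equation}

We claim that for all $j,k\in\ZZ$ and all $\mathcal F\subset\cW\cap\cD_k$
\begin{equation}\label{bad}
\Big\|\sum_{W\in\mathcal F}\psi_jb_W\Big\|_2\le C\alpha\,2^{(j+k)s_0}\Big(\sum_{W\in\mathcal F}|W|\Big)^{1/2}.
\end{equation}
Let $r=\max(2^k,2^{-j})$. The operator $\psi_j(I-\Theta_k)M$ has reach $2r$. By \eqref{UC2} its norm from $L^{p_0}$ to $L^2$ is at most $C\min(1,2^{(j+k)d})2^{js_0}$. For a dyadic cube $R$ of side $r$, let $E_R$ be the union of the cubes of $\mathcal F$ contained in $R$. Then $\|\one_{E_R}f\|_{p_0}\le C\alpha r^{s_0}|E_R|^{1/2}$. The cubes $5R$ have bounded overlap, and
\[
\min(1,2^{(j+k)d})(2^jr)^{s_0}\le2^{(j+k)s_0}.
\]
This proves \eqref{bad}.

\step{3} We prove (b). If $W\in\cW\cap\cD_k$ and $0\le\ell\le j+k$, then $\psi_jT_{j,\ell}\psi_jb_W$ is supported in $9W$. Outside $E^*=\bigcup_W9W$ we therefore have $T\sum_Wb_W=\sum_{m\ge1}U_m$, where
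\[
U_m=\sum_k\sum_{W\in\cW\cap\cD_k}\sum_j\psi_jT_{j,j+k+m}\psi_jb_W .
\]
Fix $m$ and put $\tau=2^{-md/q}$. Split $c=c'+c''$, where $c'$ consists of the terms with $c_\ell>\tau$. Split $U_m=U_m'+U_m''$ accordingly, with $\ell=j+k+m$. Our hypothesis forces $q<2$, so
\[
\|c'\|_1\le\tau^{1-q},\qquad\|c''\|_2\le\tau^{1-q/2}.
\]
By \eqref{orth}, \eqref{bad} and Young's inequality,
\[
\|U_m'\|_2^2\le C\alpha^22^{-2ms_0}\sum_j\Big(\sum_kc'_{j+k+m}|E_k|^{1/2}\Big)^2\le C\alpha^22^{-2ms_0}\|c'\|_1^2\,|E| .
\]
The contribution of a single cube $W$ to $U_m''$ is supported in $9\cdot2^mW$. By \eqref{orth} and \eqref{bad} its $L^2$-norm is at most $C\alpha2^{-ms_0}\|c''\|_2|W|^{1/2}$. Lemma~\ref{lkol} gives
\[
\|U_m''\|_2\le C\alpha\,2^{m(d/2-s_0)}\|c''\|_2\,|E|^{1/2}.
\]
With our choice of $\tau$ both estimates take the same form, and
\[
\|U_m\|_2\le C\alpha\,2^{-m(s_0-d(1-1/q))}|E|^{1/2}.
\]
This is summable in $m$. Together with \eqref{good} and Chebyshev's inequality we obtain
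\[
|\{|TMf|>\alpha\}|\le|E^*|+C\alpha^{-2}\big(\|g\|_2^2+\alpha^2|E|\big)\le C\alpha^{-p_0}\|f\|_{p_0}^{p_0}.
\]
Now (b) follows by density.

\step{4} Define the area function $\cS u=\big(\sum_j(\cA_{-j}\psi_ju)^2\big)^{1/2}$. It is sublinear, and bounded on $L^2$ by \eqref{orth}. In the situation of Step 2, if $W\in\cW\cap\cD_k$ and $j+k\ge0$, then $\cA_{-j}\psi_jb_W$ vanishes outside $9W$. Hence \eqref{bad} and Young's inequality give
\[
\int_{\RR^d\setminus E^*}\Big(\cS\sum_Wb_W\Big)^2\le C\alpha^2\sum_j\Big(\sum_{k<-j}2^{(j+k)s_0}|E_k|^{1/2}\Big)^2\le C\alpha^2|E| .
\]
As in Step 3 it follows that $f\mapsto\cS(Mf)$ is of weak type $(p_0,p_0)$. By the Marcinkiewicz theorem,
\begin{equation}\label{area}
\|\cS(Mf)\|_p\le C\|f\|_p\qquad(p_0<p<2).
\end{equation}

Next, $\psi_j$ has reach $2^{-j}$ and is uniformly bounded on $L^2$, so $\|\cA_{-j}\psi_jh\|_\infty\le C\|h\|_\infty$. Interpolation with \eqref{orth} gives $\sum_j\|\cA_{-j}\psi_jh\|_{p'}^{p'}\le C\|h\|_{p'}^{p'}$. By Jensen's inequality $\|\cA_kw\|_{p'}$ decreases in $k$, and hence
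\begin{equation}\label{dual}
\sum_j\|\cA_{i-j}\psi_jh\|_{p'}^{p'}\le C\|h\|_{p'}^{p'}\qquad\text{for all } i\ge0 .
\end{equation}

\step{5} We decompose into atoms. Let $f\in L^p\cap L^2$ and $u=Mf$. For $Q\in\cD_{-j}$ put
\[
e_Q=\|\psi_ju\|_{L^2(Q)},\qquad\sigma_Q^2=\sum_{Q'\supseteq Q}e_{Q'}^2/|Q'| .
\]
Then $\sigma_Q\le\cS u$ on $Q$. Say that $Q$ has level $\nu\in\ZZ$ if $2^\nu<\sigma_Q\le2^{\nu+1}$. Cubes without a level have $e_Q=0$. The cubes of level $\nu$ lie in the set $\{\cS u>2^\nu\}$, which has finite measure. So each of them is contained in a maximal cube of level $\nu$. Let $\mathcal V_\nu$ be the family of these maximal cubes, and $\mathcal V=\bigcup_\nu\mathcal V_\nu$.

For $W\in\mathcal V_\nu$ let $u_{j,W}$ be the restriction of $\psi_ju$ to the union of the cubes $Q\in\cD_{-j}$ of level $\nu$ contained in $W$. Then $\psi_ju=\sum_{W\in\mathcal V}u_{j,W}$. If $W\in\cD_k$, then $u_{j,W}=0$ unless $j+k\ge0$. Moreover,
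\begin{equation}\label{atom}
\sum_j\|u_{j,W}\|_2^2=\int_W\ \sum_{\substack{x\in Q\subset W\\ Q\text{ of level }\nu}}\frac{e_Q^2}{|Q|}\,dx\le4^{\nu+1}|W| .
\end{equation}

\step{6} We prove (a). Let $h\in L^{p'}\cap L^2$. Write
\[
(Tu,h)=\sum_k\sum_{W\in\mathcal V\cap\cD_k}\sum_{j,\ell}(\psi_jT_{j,\ell}u_{j,W},h)=\Sigma_1+\Sigma_2,
\]
where $\Sigma_1$ contains the terms with $\ell\le j+k$.

For $W\in\mathcal V_\nu\cap\cD_k$ the function $\sum_j\psi_j\sum_{\ell\le j+k}T_{j,\ell}u_{j,W}$ is supported in $5W$. By \eqref{orth} and \eqref{atom} its $L^2$-norm is at most $C2^\nu|W|^{1/2}$. Hence
\[
|\Sigma_1|\le C\sum_\nu2^\nu\int_{\{\cS u>2^\nu\}}\cM_2h\le C\int\cS u\;\cM_2h\le C\|\cS u\|_p\|h\|_{p'} .
\]

For $i\ge0$ put $u_j^i=\sum_{W\in\mathcal V\cap\cD_{i-j}}u_{j,W}$. Then
\[
\Sigma_2=\sum_{i\ge0}\sum_j\sum_{m\ge1}(T_{j,i+m}u_j^i,\psi_jh).
\]
The operator $T_{j,i+m}$ has reach $2^{(i-j)+m}$ and norm at most $2^{-is_p}c_{j,i+m}2^{-ms_p}$. Lemma~\ref{lkey} with $k=i-j$ gives
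\[
|\Sigma_2|\le C\sum_{i\ge0}2^{-is_p}\sum_j\|\cA_{i-j}u_j^i\|_p\,\|\cA_{i-j}\psi_jh\|_{p'} .
\]
For fixed $i$, each $W\in\mathcal V$ occurs in $u_j^i$ for exactly one $j$. So by \eqref{atom}
\[
\sum_j\|\cA_{i-j}u_j^i\|_p^p\le C\sum_\nu2^{\nu p}\sum_{W\in\mathcal V_\nu}|W|\le C\|\cS u\|_p^p .
\]
H\"older's inequality and \eqref{dual} now give $|\Sigma_2|\le C\|\cS u\|_p\|h\|_{p'}$. In view of \eqref{area} this proves (a).
\end{proof}

\section{Partial multiplier theorems for degenerate operators}

We return to $H=I+A$ and verify the hypotheses of Theorem~\ref{tabs}. We do not use the kernel bounds of \cite{EO1}.

Let $A_n$ be the uniformly elliptic operator with coefficients $a_{kj}+\frac1n\delta_{kj}$, and $H_n=I+A_n$. Then $A_n\to A$ in the strong resolvent sense (\cite{Sim}, \cite[Corollary 3.9]{AE}). Hence $G(H_n)\to G(H)$ strongly for every bounded continuous $G$. It therefore suffices to prove \eqref{FS} and \eqref{UC} for $H_n$, with constants independent of $n$.

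If $u_1$ and $u_2$ have supports at distance $r$, then the Davies--Gaffney estimate
\[
|(e^{-tH_n}u_1,u_2)|\le e^{-r^2/(4v^2t)}\|u_1\|_2\|u_2\|_2
\]
holds, with $v$ depending only on the upper bound of the coefficients. For non-negative self-adjoint operators this estimate is equivalent to \eqref{FS}, see \cite{Sik}. It remains to check \eqref{UC}.

\begin{lemma}\label{lchi}
Let $U\subset\RR^d$ be open, $\mu>0$ and $(a_{kj})\ge\mu I$ a.e.\ on $U$. Let $\chi$ be measurable with $|\chi(x)|\le C\min(1,\dist(x,U^c))^{d/2}$. Then $\|e^{-t^2H}M_\chi\|_{1\to2}\le Ct^{-d/2}$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $f\in L^2$ and $w(\tau,\cdot)=e^{-\tau A_n}f$. On $(0,\infty)\times U$ the function $w$ is a weak solution of a parabolic equation whose ellipticity constants do not depend on $n$. Let $x\in U$ and $r=\frac12\min(t,\dist(x,U^c))$. Moser's local boundedness estimate \cite{Mos} gives
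\[
|w(t^2,x)|^2\le Cr^{-d-2}\int_{t^2-r^2}^{t^2}\int_{B(x,r)}|w|^2\le Cr^{-d}\|f\|_2^2 .
\]
Hence $\|\overline\chi\,e^{-t^2H_n}f\|_\infty\le Ce^{-t^2}(1+t^{-d/2})\|f\|_2\le Ct^{-d/2}\|f\|_2$. Let $n\to\infty$ and take adjoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tA}]
Let $U$ be the interior of $\supp\chi$. Every point of $U^c$ is a limit of points outside $\supp\chi$, so all derivatives of $\chi$ vanish there. By Taylor's formula $\chi$ satisfies the hypothesis of Lemma~\ref{lchi}. Now apply Theorem~\ref{tabs} with $p_0=1$. The statement on $L^{p'}$ follows by duality.
\end{proof}

The proof shows that Theorem~\ref{tA} holds for every $\chi$ as in Lemma~\ref{lchi}, without any smoothness.

\begin{proof}[Proof of Theorem~\ref{tC}]
Let $p_0=p_*$ if $d\ne2$, and let $p_0\in(1,p)$ if $d=2$. Let $w=e^{-t^2H_n}f$. Then $\|w\|_{W^{1,2}(\Om)}\le C\|H_n^{1/2}w\|_2\le Ct^{-1}\|f\|_2$. The Gagliardo--Nirenberg inequality on $\Om$ gives
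\[
\|w\|_{L^{p_0'}(\Om)}\le C\|w\|_{W^{1,2}(\Om)}^{s_0}\|w\|_{L^2(\Om)}^{1-s_0}\le Ct^{-s_0}\|f\|_2 .
\]
By duality \eqref{UC} holds for $M=P_\Om$. Since $s_{p_*}=1$ for $d\ge3$, Theorem~\ref{tabs} gives everything except the boundedness on $L^{p_*}$.

Let $d\ge3$, $g_\ell=\Pi_\ell(F\circ\exp)$ and $S_\ell=g_\ell(\log H)P_\Om$. By Theorem~\ref{tabs}(b) with $q=1$, the weak type $(p_*,p_*)$ norm of $S_\ell$ is at most $C2^\ell\|g_\ell\|_\infty$. Put $r=p_*+2^{-\ell-1}(2-p_*)$. The Marcinkiewicz theorem, with its constant $C(r-p_*)^{-1/r}$, gives
\[
\|S_\ell\|_{r\to r}\le C2^{\ell(1+1/p_*)}\|g_\ell\|_\infty .
\]

Fix $p_1\in(1,p_*)$. The semigroup $e^{-tH}$ is sub-Markovian, being a strong limit of such semigroups. By Cowling's theorem \cite{Cow}, $\|G(H)\|_{p_1\to p_1}\le C\sup_{\RRe\la>0}|G(\la)|$ for every bounded holomorphic $G$ on the right half-plane. The function $g_\ell$ is entire, and $|g_\ell(x+iy)|\le e^{2^\ell|y|}\|g_\ell\|_\infty$. Hence
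\[
\|S_\ell\|_{p_1\to p_1}\le Ce^{2^{\ell+1}}\|g_\ell\|_\infty .
\]
Interpolate between $p_1$ and $r$ to reach $p_*$. The last bound enters with an exponent $O(2^{-\ell})$, so $\|S_\ell\|_{p_*\to p_*}\le C2^{\ell(1+1/p_*)}\|g_\ell\|_\infty$. Since $1+\frac1{p_*}=\frac32+\frac1d$, we can sum over $\ell$.
\end{proof}

\begin{examples}
Let $\chi$ be as in Theorem~\ref{tA} and $1<p<2$. The norms of the following multipliers are estimated by \eqref{bes}.

\emph{Imaginary powers.} For all $\tau\in\RR$ we have $\|H^{i\tau}M_\chi\|_{p\to p}\le C(1+|\tau|)^{s_p}$. The weak type $(1,1)$ norm is at most $C(1+|\tau|)^{d/2}$.

\emph{Oscillating multipliers.} Since $H\ge I$, we may cut off $F$ near $0$. So $H^{-\theta s_p}e^{iH^\theta}M_\chi$ is bounded on $L^p$ for every $\theta>0$. The values $\theta=1$ and $\theta=\frac12$ correspond to the Schr\"odinger and wave groups.

The corresponding estimates in \cite{EO} have two cut-offs and lose an $\eps$ in the exponent.
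\end{examples}

\section{A counterexample on a Lipschitz domain}

In this section we prove Theorem~\ref{tD}. We attach a sequence of thin horns to the domain. Each horn amplifies a wave as it narrows, and then returns it to the domain through a small neck, much like a Helmholtz resonator.

If $d=2$, then $p=1$ and we put $\eta=\frac14$. If $d\ge3$, we may assume that $p>1$ by the Marcinkiewicz theorem. Since $p<p_*$, we can then choose $\eta\in(0,1)$ with
\begin{equation}\label{eta}
\frac12-\frac{2\eta}d\ge\frac d{(d-2)p'} .
\end{equation}
Put $\kappa=(1+i)\eta$ and $z=d^2/4-\kappa^2\notin\RR$.

\begin{proof}[Proof of Theorem~\ref{tD}]
\step{1} We define the domain and the coefficients. Write $x=(t,y)\in\RR\times\RR^{d-1}$ and let $\Om_0=(-2,2)^d\setminus[-1,1]^d$. Put $\delta_n=2^{-n-4}$ and $y_n=(2^{-n},0,\dots,0)$. We use only those $n\ge1$ for which $|z|\delta_n^2\le\frac12$. The closed balls with centres $y_n$ and radii $2\delta_n$ are disjoint. Small numbers $\eps_n>0$ will be chosen in Step~4. Put
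\[
R_n=\begin{cases}\eps_n^{2-d}&\text{if }d\ge3,\\ \log(1/\eps_n)&\text{if }d=2,\end{cases}\qquad\rho_n=R_n^{-1/d}.
\]
If $\eps_n$ is small, then $\eps_n<\rho_n<\delta_n/4$.

We now mostly omit the index $n$. For $|t|\le1$ use the coordinate $\tau=t+1-\delta\in[-\delta,2-\delta]$. Define
\[
w(\tau)=\begin{cases}\max(|\tau|,\eps)&\text{if }\tau\le\delta,\\ \max(\delta,\tau-2+3\delta)&\text{if }\tau>\delta,\end{cases}
\qquad
b(\tau)=\begin{cases}\tau^2&\text{if }\rho\le\tau\le\delta,\\ 1&\text{otherwise.}\end{cases}
\]
The $n$-th horn is $K=\{(t,y):|t|\le1,\ |y-y_n|<w(\tau)\}$. Let $\Om$ be the union of $\Om_0$ and the ends $K\cap\{\tau<-\eps\}$ and $K\cap\{\tau>2-2\delta\}$ of all the horns. These ends are truncated cones of slope $1$ with disjoint bases. So near the two faces $t=\pm1$ of the inner cube, $\partial\Om$ is the graph of a $1$-Lipschitz function of $y$. Thus $\Om$ is a bounded connected Lipschitz domain.

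Let $(a_{kj})=I$ on $\Om_0$. On $K$ let $(a_{kj})$ be the matrix of the quadratic form
\[
(\zeta_1,\zeta')\mapsto b(\tau)\big((\zeta_1+\xi\cdot\zeta')^2+|\zeta'|^2\big),\qquad\xi=\frac{w'(\tau)}{w(\tau)}\,(y-y_n).
\]
Let $(a_{kj})=0$ elsewhere. Since $|\xi|\le1$, the eigenvalues on $K$ lie in $[b/3,3b]$. So the coefficients are bounded, and $(a_{kj})\ge\frac13I$ on $\Om$. They are locally uniformly elliptic on an open set and vanish on its complement. Hence the form is closable.

\step{2} Put $m=w^{d-1}$ and $k=bm$. Let $U$ be a Lipschitz function with compact support in $(-\delta,2-\delta)$ such that $kU'$ is Lipschitz. We claim that $u=U(\tau)\one_K$ belongs to $D(A)$ and that
\begin{equation}\label{Au}
Au=-m^{-1}(kU')'\,\one_K .
\end{equation}
The functions $u_\nu=U(\tau)(1-\nu\dist(x,K))_+$ are Lipschitz with compact support, and they converge to $u$ in $L^2$. For large $\nu$ the coefficients vanish a.e.\ on $\supp u_\nu\setminus K$. Hence $(u_\nu)$ is a Cauchy sequence for the form, and $u\in D(\fra)$.

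For $\phi\in C_c^\infty(\RR^d)$ let $\langle\phi\rangle(\tau)$ be the mean of $\phi$ over the cross-section of $K$. Rescaling the cross-section to the unit ball shows that $\langle\phi\rangle'=\langle\partial_t\phi+\xi\cdot\nabla_y\phi\rangle$. If $\omega$ is the volume of the unit ball of $\RR^{d-1}$, then
\[
\fra(u,\phi)=\omega\int kU'\,\overline{\langle\phi\rangle'}\,d\tau=-\omega\int(kU')'\,\overline{\langle\phi\rangle}\,d\tau=-\int_Km^{-1}(kU')'\,\overline\phi .
\]
This proves \eqref{Au}.

\step{3} Let $Y$ be the solution of
\[
-(kY')'=zmY,\qquad Y(-\delta)=0,\quad(kY')(-\delta)=1 .
\]
In this step and the next, $C$ and $c$ depend only on $d$ and $\eta$. The constants $C_n$ and $c_n$ may also depend on $n$, but not on any of the $\eps$'s.

Put $r(\tau)=\int_{-\delta}^\tau k^{-1}$ and $\gamma(\tau)=\exp\big(|z|\int_{-\delta}^\tau rm\big)$. Then
\[
Y(\tau)=r(\tau)-z\int_{-\delta}^\tau(r(\tau)-r(\sigma))\,Y(\sigma)\,m(\sigma)\,d\sigma .
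\]
Gronwall's lemma gives $|Y|\le\gamma r$, and then $|Y-r|\le(\gamma-1)r$ and $|kY'|\le\gamma$. For small $\eps$, direct integration shows that $r(-2\eps)\ge cR$ and $r(\rho)\le CR$, and that
\[
\int_{-\delta}^{-\eps}rm\le\frac{\delta^2}{2d},\qquad\int_{-\eps}^\rho rm\le CR\rho^d=C .
\]
Thus $\gamma(-\eps)\le\frac32$ and $\gamma(\rho)\le C$. Consequently
\begin{equation}\label{big}
\RRe Y\ge cR\quad\text{on }[-2\eps,-\eps].
\end{equation}
Also $|Y(\rho)|\le CR$ and $|\rho Y'(\rho+)|=\rho^{-d}|(kY')(\rho)|\le CR$.

On $[\rho,\delta]$ the equation reads $-(\tau^{d+1}Y')'=z\tau^{d-1}Y$. Its solutions are spanned by $\tau^{-d/2\pm\kappa}$. Hence $Y=\sum_\pm\alpha_\pm(\tau/\rho)^{-d/2\pm\kappa}$ with $|\alpha_\pm|\le CR$. It follows that
\begin{equation}\label{small}
|Y|+|kY'|\le C_nR\,\rho^{d/2-\eta}=C_nR^{1/2+\eta/d}
\end{equation}
at $\tau=\delta$. On $[\delta,2-\delta]$ the equation does not involve $\eps$, so \eqref{small} holds on this whole interval. It also holds on $[-\delta,-\delta/2]$, where $Y$ does not depend on $\eps$.

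\step{4} Choose $\theta\in C_c^\infty(-\delta,2-\delta)$, independent of $\eps$, with $\theta=1$ on $[-\delta/2,2-3\delta/2]$. Put $u=\theta Y\one_K$. By \eqref{Au},
\[
g:=(A-z)u=-m^{-1}\big((k\theta'Y)'+k\theta'Y'\big)\one_K .
\]
This function is supported in the two ends of the horn, hence in $\Om$. By \eqref{small} we have $\|g\|_\infty\le C_nR^{1/2+\eta/d}$.

Let $E=K\cap\{-2\eps<\tau<-\eps\}\subset\Om$ and $v=(A-z)^{-1}\one_E$. Since $A$ is real and self-adjoint, $\int_Eu=\int gv$. Together with \eqref{big} this gives
\[
\|v\|_{L^1(\Om)}\ge c_nR^{1/2-\eta/d}|E| .
\]
Now choose $\eps_n$ so small that the previous estimates hold and $c_nR_n^{\eta/d}\ge n$. Then
\begin{equation}\label{low}
\|v_n\|_{L^1(\Om)}\ge n\,R_n^{1/2-2\eta/d}|E_n| .
\end{equation}

\step{5} Suppose that $P_\Om(A-z)^{-1}P_\Om$ is of weak type $(p,p)$. Note that $|E|$ is comparable to $\eps^d$. If $d\ge3$, then $p>1$ and $L^{p,\infty}(\Om)\subset L^1(\Om)$. So
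\[
\|v\|_{L^1(\Om)}\le C|E|^{1/p}\le CR^{d/((d-2)p')}|E| .
\]
For large $n$ this contradicts \eqref{eta} and \eqref{low}.

Let $d=2$. The operator $P_\Om(A-\bar z)^{-1}$ maps $L^2$ boundedly into $W^{1,2}(\Om)$. The embedding $W^{1,2}(\Om)\subset L^q(\Om)$ has norm at most $Cq$ for $q\ge2$. Taking $q=R$, we obtain by duality that $\|v\|_2\le CR|E|^{1-1/R}\le CR|E|$. We estimate the distribution function of $v$ on $\Om$ by $|\Om|$, by the weak type bound, and by this $L^2$-bound, in three successive ranges:
\[
\|v\|_{L^1(\Om)}\le|\Om||E|+C|E|\int_{|E|}^{R^2|E|}\frac{d\alpha}\alpha+\frac{\|v\|_2^2}{R^2|E|}\le C|E|\log R .
\]
This again contradicts \eqref{low}.
\end{proof}

\begin{remark}\label{rgauss}
The treatment of $P_\Om$ in \cite{EO} relies on a Gaussian bound from \cite{EO1}, which implies $\|P_\Om e^{-tA}P_\Om\|_{1\to\infty}\le Ct^{-d/2}(1+t)^{d/2}$. This cannot hold for the operators above. Indeed, it would give \eqref{UC} with $M=P_\Om$ and $p_0=1$, and then Theorem~\ref{tabs} would contradict Theorem~\ref{tD}. The results of \cite{EO} on $M_\chi F(H)M_\chi$ are not affected.
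\end{remark}

\section{Optimality of the Besov indices}

We prove Theorem~\ref{tB}. If one of the assertions in question held for all $F$ in the relevant Banach space, then by the closed graph theorem the operator norm of $F(I-\Delta)$ would be bounded by a multiple of the norm of $F$. By dilation invariance the same bound would hold for $F(\eps I-\Delta)$, and in the limit for $F(-\Delta)$. So it suffices to disprove these bounds for $F(-\Delta)$.

We use the following observation twice. Let $K_1,\dots,K_J$ be Schwartz functions. Suppose that convolution with $\sum\pm K_j$ has weak type $(1,1)$ norm at most $\Lambda$ for all choices of signs. Let $\omega$ be a finite combination of point masses, and $I$ a set of finite measure. Kolmogorov's inequality and an approximation give $\int_I|\sum\pm K_j*\omega|^{1/2}\le C(\Lambda|I|\|\omega\|)^{1/2}$. By Khintchine's inequality and concavity, the average of the left hand side over the signs is at least $cJ^{1/4}\min_j\int_I|K_j*\omega|^{1/2}$. Hence
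\begin{equation}\label{khin}
\Lambda\ge\frac{c\,J^{1/2}}{|I|\,\|\omega\|}\,\min_j\Big(\int_I|K_j*\omega|^{1/2}\Big)^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{tB}(a) and (b)]
Fix a non-zero $\eta\in C_c^\infty(1,2)$. For large $T$ define $k_T$ by $\hat k_T(\xi)=\eta(|\xi|^2)e^{iT|\xi|^2}$, and let $\Sigma_T=\{2T\le|x|\le3T\}$. The norm $\|k_T\|_2$ is constant, and the dispersive estimate gives $\|k_T\|_\infty\le CT^{-d/2}$. Integration by parts gives $|k_T(x)|\le C_N(T+|x|)^{-N}$ off $\Sigma_T$ for every $N$. Consequently $|k_T|\ge cT^{-d/2}$ on a subset of $\Sigma_T$ of measure at least $cT^d$.

For (a) let $J$ be large and
\[
F(\la)=\eta(\la)\sum_{J<\ell\le2J}2^{-\ell s_p}e^{i2^\ell\la}.
\]
By \eqref{bes} we have $[F]_{s_p,q}\le CJ^{1/q}$. The kernel $\sum2^{-\ell s_p}k_{2^\ell}$ has $L^p$-norm at least $c$ on each of the $J$ disjoint shells $\Sigma_{2^\ell}$. This kernel is the image under $F(-\Delta)$ of a fixed Schwartz function. So $\|F(-\Delta)\|_{p\to p}\ge cJ^{1/p}$, and (a) follows.

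For (b) let
\[
F(\la)=\sum_{J<j\le2J}\pm2^{-jd/2}\eta(4^{-j}\la)\,e^{i2^{-j}\la}.
\]
By \eqref{bes} we have $\|F\|_{d/2,q}\le CJ^{1/q}$. Also $[F]_{d/2,1}\le C$, since only boundedly many terms contribute to $\varphi F(t\,\cdot)$. The $j$-th term has kernel $K_j(x)=2^{jd/2}k_{2^j}(2^jx)$, and $\int_{\Sigma_1}|K_j|^{1/2}\ge c$. Now \eqref{khin} with $\omega=\delta_0$ and $I=\Sigma_1$ gives $\Lambda\ge cJ^{1/2}$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tB}(c)]
We use the Rudin--Shapiro sequence $r(n)=(-1)^{e(n)}$, where $e(n)$ is the number of pairs of adjacent ones in the binary expansion of $n$. Clearly
\begin{equation}\label{rs}
r(2^{h+1}a+b)=r(a)r(b)\qquad(a\ge0,\ 0\le b<2^h).
\end{equation}
Moreover $|\sum_{n<N}r(n)e^{in\xi}|\le C\sqrt N$, see \cite{Rud}. By partial summation, the polynomials $P_h(\xi)=\sum_{2^h\le b<2^{h+1}}b^{-1}r(b)e^{-ib\xi}$ satisfy
\[
\|P_h\|_\infty\le C2^{-h/2},\qquad\|P_h'\|_\infty\le C2^{h/2}.
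\]

Fix a real non-zero $\eta\in C_c^\infty(0,\frac12)$ with $\int\eta=0$. For $1\le j\le J$ put $K_j(x)=2^jK(2^jx)$, where
\[
K(x)=\sum_{1\le b<2^{2J+1}}\frac{r(b)}b\big(\eta(x-b)+\eta(-x-b)\big).
\]
The even function $\sum\pm K_j$ is the kernel of $F(-\Delta)$, where $F\circ\exp=\sum_{h=0}^{2J}g_h$ and
\[
g_h(u)=\sum_j\pm2\RRe(\hat\eta P_h)(2^{-j}e^{u/2}).
\]
Since $\hat\eta$ is a Schwartz function vanishing at $0$, we have $\|g_h\|_\infty\le C2^{-h/2}$ and $\|g_h'\|_\infty\le C2^{h/2}$. So $\|F\|_{1/2,2}\le CJ^{1/2}$ by \eqref{bes}.

Let $I=[0,2^{J+1})$ and
\[
\omega=\frac1J\sum_{k=1}^J\ \sum_{0\le a<2^{J-k}}2^kr(a)\,\delta_{2^{k+1}a}.
\]
Then $\|\omega\|\le|I|$. By \eqref{khin} it suffices to show that
\begin{equation}\label{goal}
\min_j\frac1{|I|}\int_I|K_j*\omega|^{1/2}\to\infty\qquad(J\to\infty).
\end{equation}

Fix $j$. Let $x=2^{-j}(n+\theta)$, where $0\le n<2^{j+J+1}$ is an integer and $0<\theta<\frac12$. The reflected half of $K$ does not contribute at such points. Hence $(K_j*\omega)(x)=\eta(\theta)Z(n)$, where
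\[
Z(n)=\frac1J\sum_{k,a}2^{j+k}\,r(a)\frac{r(b)}b,\qquad b=n-2^{j+k+1}a,
\]
and the sum is restricted to $b\ge1$. We regard $n$ as uniformly distributed. Write $Z=Z_1+Z_2$, where $Z_2$ contains the terms with $b\ge2^{j+k}$.

The contribution of a fixed $k$ to $Z_2$ is a convolution on $\ZZ$. Its symbol $\sum_{j+k\le h\le2J}P_h$ is bounded by $C2^{-(j+k)/2}$. It acts on a sequence of $\ell^2$-norm $J^{-1}2^{j+k}2^{(J-k)/2}$. Summing over $k$ gives $\|Z_2\|_{\ell^2}\le C2^{(j+J)/2}$. So the mean square of $Z_2(n)$ is bounded by a constant.

Let $b_k$ be the remainder of $n$ modulo $2^{j+k+1}$. By \eqref{rs} all terms of $Z_1(n)$ have the sign $r(n)$, and therefore
\[
|Z_1(n)|=\frac1J\sum_{k\,:\,1\le b_k<2^{j+k}}\frac{2^{j+k}}{b_k}.
\]
Fix a large integer $m$. For $k\ge m$ put $X_k=2^{h-1}$ if $2^{j+k-h}\le b_k<2^{j+k-h+1}$ for some $h\in\{1,\dots,m\}$, and $X_k=0$ otherwise. Then $|Z_1|\ge J^{-1}\sum_{k=m}^JX_k$. The event corresponding to $h$ has probability $2^{-h-1}$, so $X_k$ has mean $m/4$. Also $X_k\le2^m$, and $X_k$ depends only on the binary digits of $n$ in the positions $j+k-m,\dots,j+k$. By Chebyshev's inequality, $|Z_1|\ge m/5$ with probability tending to $1$ as $J\to\infty$, uniformly in $j$.

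Thus for large $J$ we have $|Z(n)|\ge m/5-C$ for at least half of all $n$. Since $m$ is arbitrary, \eqref{goal} follows.
\end{proof}

\end{document}
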